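# A short proof of Liu's theorem on nilpotent coverings of compact Kähler surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan Liu proved that a virtually nilpotent Galois covering of a compact Kähler surface is holomorphically convex if it does not have two ends. We give a short proof that works directly on the given covering. The new step is an explicit recursion that produces a plurisubharmonic exhaustion on every virtually nilpotent covering of a compact Kähler manifold, in any dimension. Only classical results are quoted.

## 1. Introduction

Coverings are connected and unramified, and "psh" means plurisubharmonic. We prove the main theorem of [L1].

**Theorem A (Liu).** *Let $Y\to X$ be a Galois covering of a compact Kähler surface with virtually nilpotent deck group. If $Y$ does not have exactly two ends, then $Y$ is holomorphically convex.*

Cousin's examples show that neither the condition on ends nor the condition on the dimension can be dropped [L1, §2.3].

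### Previous work

The Malcev covering is holomorphically convex in every dimension. This is due to Katzarkov [K] for projective manifolds and to Leroy for Kähler manifolds (see [Cl]). Reductive coverings without two ends were treated by Katzarkov and Ramachandran [KR] for projective surfaces, and by Liu [L0] for Kähler surfaces. The abelian case of Theorem A is recorded in [KR, p. 526].

Liu's proof of Theorem A has three stages.

1. The maximal free abelian subcovering is shown to be holomorphically convex. This uses a lemma of Narasimhan and the Napier–Ramachandran structure theorem for Levi-flat exhaustions [NR, Theorem 4.6].
2. If its Remmert reduction is a surface, infinite chains of compact curves are excluded by means of flat connections and a reduction to nodal curves. Napier's covering theorem [Nap, Theorem 6.2] then applies.
3. If the reduction is a curve, a further intermediate covering is constructed and analysed, using orbifold fundamental groups and the Hochschild–Serre spectral sequence. Stage 2 is then applied to that covering.

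A recent preprint [L2] extends the statement to linear deck groups. I have seen only its abstract, so the comparisons here are with [L1].

### What is new

The proof below rests on the following result, which I have not seen stated before.

**Theorem B.** *Every Galois covering of a compact Kähler manifold with virtually nilpotent deck group has a smooth psh exhaustion function.*

There is no hypothesis here on the dimension or on the ends. The construction also gives a lower bound for the Levi form. On a surface this bound leads to a simple alternative: either the exhaustion is strictly psh off a curve, or $Y$ maps properly to a Riemann surface.

As a result, the theorems of Napier and of Napier–Ramachandran are no longer needed. Nor are the separate abelian case, the tower of infinite coverings, the study of chains of curves, orbifold groups, or the spectral sequence. No lemma of [L1] is assumed.

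Several ideas are borrowed. The plan of building an exhaustion from an equivariant map and then distinguishing cases by rank is that of [KR] in the reductive case. Lemma 1 uses a real variant of the gauge normalization in [L1, Lemma 3.3], which follows Brudnyi [B]. Lemma 3 is a case of Narasimhan's lemma [KR, Lemma 3.1]; it is quoted in [L1], and we prove it by standard methods. The last step is the argument of Castelnuovo and de Franchis. The new points are the exhaustion of Lemma 2 and the use of equation (1) to obtain the alternative on $Y$ itself.

## 2. Classical results used

Put $d^c=i(\bar\partial-\partial)$.

**(a) Nilpotent groups** [KM, §17.2]. A finitely generated virtually nilpotent group has a torsion-free nilpotent subgroup of finite index. A finitely generated torsion-free nilpotent group has a finite central series with infinite cyclic factors. It also embeds in the group $U_N(\mathbb Z)$ of upper unitriangular integer matrices, for some $N$.

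**(b) The $dd^c$-lemma** [DGMS, §5]. On a compact Kähler manifold, a real form that is $d$-closed and $d^c$-exact is $dd^c$ of a real form.

**(c) Grauert's theorem** [G], [Nar]. Suppose a complex manifold $M$ has a smooth exhaustion that is strictly psh outside a compact set. Then there is a proper holomorphic surjection $r:M\to R$ onto a reduced Stein space, with connected fibres and $r_*\mathcal O_M=\mathcal O_R$, which is biholomorphic over the complement of a finite set.

**(d) Runge approximation** (Narasimhan [Nar] and Oka–Weil). Let $p$ be a continuous psh function on a reduced Stein space $R$, and suppose $K=\{p\le a\}$ is compact. Then $K$ is $\mathcal O(R)$-convex, and every function holomorphic near $K$ is a uniform limit on $K$ of functions in $\mathcal O(R)$. Plurisubharmonicity on $R$ may be tested on holomorphic discs [FN, Theorem 5.3.1].

**(e) Stein factorization** [Ca]. Let $h:M\to\mathbb P^1$ be a nonconstant holomorphic map on a connected complex manifold. If all connected components of its fibres are compact, then $h$ factors through a proper holomorphic map of $M$ onto a Riemann surface. A Riemann surface is compact or Stein (Behnke–Stein), so $M$ is then holomorphically convex.

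## 3. The exhaustion

In this section $X$ is a compact Kähler manifold of any dimension, and $Y\to X$ is a Galois covering with deck group $D\subset U_N(\mathbb Z)$. The *height* of the $(r,s)$ entry of a matrix is $s-r$. Heights add under matrix multiplication.

**Lemma 1.** *There is a smooth proper map $F:Y\to U_N(\mathbb R)$, with $F(\gamma y)=\gamma F(y)$ for $\gamma\in D$, that has the following property. List the entries of $F$ above the diagonal as $u_1,\dots,u_n$, in any order of nondecreasing height. Then*

$$
\partial\bar\partial u_k=\sum_{a,b<k}P^k_{ab}(u_1,\dots,u_{k-1})\;\partial u_a\wedge\bar\partial u_b \tag{1}
$$

*for some polynomials $P^k_{ab}$. The entries of height one are pluriharmonic.*

*Proof.* Choose a real $\beta\in C_c^\infty(Y)$ with $\sum_{\gamma\in D}\beta(\gamma^{-1}y)=1$ for all $y$. Then
$$F(y)=\sum_{\gamma\in D}\beta(\gamma^{-1}y)\,\gamma$$
is an equivariant map to $U_N(\mathbb R)$. The form $A=F^{-1}dF$ descends to $X$ and satisfies $dA=-A\wedge A$. Write $A_j$ for its part of height $j$.

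We modify $F$, one height at a time, so that $d^cA=0$. Suppose that $d^cA_l=0$ for all $l<j$. Then
$$
dd^cA_j=-d^cdA_j=d^c\sum_{0<l<j}A_l\wedge A_{j-l}=0 .
$$
By (b), $d^cA_j=dd^cv$ for a real matrix-valued function $v$ on $X$ with entries only in height $j$. Replace $F$ by $F(I+v)$, which is again equivariant. This replaces $A$ by
$$
(I+v)^{-1}A(I+v)+(I+v)^{-1}dv=A+dv+(\text{terms of height}>j).
$$
Since $d^c(A_j+dv)=0$, the induction step is complete.

The $(1,1)$-part of the equation $d^c(F^{-1}dF)=0$ reads
$$
2\,\partial\bar\partial F=\partial F\wedge F^{-1}\bar\partial F-\bar\partial F\wedge F^{-1}\partial F .
$$
In entries, this is
$$
2\,\partial\bar\partial F_{rs}=\sum_{r<p\le q<s}(F^{-1})_{pq}\,\bigl(\partial F_{rp}\wedge\bar\partial F_{qs}+\partial F_{qs}\wedge\bar\partial F_{rp}\bigr).
$$
The entry $(F^{-1})_{pq}$ is a polynomial in entries of $F$ of height at most $q-p$. So the right side involves only entries of height less than $s-r$, and it is zero if $s-r=1$. This proves (1) and the last assertion.

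For properness, choose a compact $K\subset Y$ with $DK=Y$, and let $B\subset U_N(\mathbb R)$ be compact. If $\gamma K$ meets $F^{-1}(B)$, then $\gamma$ lies in the compact set $B\,F(K)^{-1}$. That set contains only finitely many integer matrices. Hence $F^{-1}(B)$ is compact. ∎

For a real function $f$, we use the $(1,1)$-forms $Lf=i\partial\bar\partial f$ and $|\partial f|^2=i\,\partial f\wedge\bar\partial f\ge0$. The chain rule is
$$L(\chi\circ f)=\chi'(f)\,Lf+\chi''(f)\,|\partial f|^2 .$$

**Lemma 2.** *There is a smooth exhaustion function $\varphi$ on $Y$ with*

$$
L\varphi\ \ge\ |\partial u_1|^2+\dots+|\partial u_n|^2 . \tag{2}
$$

*Proof.* Put $\theta_k=\sum_{a\le k}|\partial u_a|^2$. Starting from $\varphi_0=1$, we construct smooth functions $\varphi_k$ with
$$
\varphi_k\ge\max(1,|u_1|,\dots,|u_k|),\qquad L\varphi_k\ge\theta_k .
$$
Suppose $\varphi_{k-1}$ is given. By (1) and the Cauchy–Schwarz inequality, there are positive integers $C$ and $m$ with
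$$\pm Lu_k\le C\varphi_{k-1}^m\,\theta_{k-1}.$$
Define
$$
w=\sqrt{1+u_k^2},\qquad \psi=(C+1)\varphi_{k-1}^{m+1}+w,\qquad \varphi_k=\psi^4 .
$$
Since $|u_k/w|\le1$, the chain rule gives
$$
\begin{aligned}
L\psi&\ \ge\ (C+1)\varphi_{k-1}^m\,\theta_{k-1}+\frac{u_k}{w}\,Lu_k+w^{-3}|\partial u_k|^2\\
&\ \ge\ \theta_{k-1}+w^{-3}|\partial u_k|^2\ \ge\ w^{-3}\theta_k .
\end{aligned}
$$
As $\psi\ge w$, we get $L\varphi_k\ge4\psi^3L\psi\ge\theta_k$. Also $\varphi_k\ge\max(\varphi_{k-1},|u_k|)$. This completes the induction.

Take $\varphi=\varphi_n$. It is an exhaustion because $F$ is proper. ∎

*Proof of Theorem B.* The deck group is a quotient of $\pi_1(X)$, so it is finitely generated. By (a), it has a subgroup $D$ of finite index that embeds in some $U_N(\mathbb Z)$. The manifold $Y/D$ is compact Kähler. Apply Lemmas 1 and 2 to $Y\to Y/D$. ∎

This also explains why chains of compact curves need no separate treatment. By the maximum principle, $\varphi$ is constant on any connected analytic curve whose irreducible components are compact. Such a curve is therefore compact.

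## 4. The Levi problem off a curve

**Lemma 3.** *Let $Y$ be a connected noncompact complex surface. Suppose $Y$ has a smooth psh exhaustion $\varphi$ that is strictly psh outside a closed analytic curve $Z$, possibly empty. Then $Y$ is holomorphically convex.*

*Proof.* Call $c\in\mathbb R$ *good* if it is a regular value of both $\varphi$ and $\varphi|_{Z_{\rm reg}}$, and does not lie in the countable set $\varphi(Z_{\rm sing})$. By Sard's theorem, almost every $c$ is good.

We first show that (c) applies to $Y_c=\{\varphi<c\}$ for good $c$. The set $S=Z\cap\{\varphi=c\}$ is a compact smooth real curve, possibly empty. Let $\tau\in C^\infty(Y)$ agree near $S$ with the squared distance to $S$ in some Riemannian metric. Along $S$, the real Hessian of $\tau$ is semipositive and its kernel is a real line. The kernel thus contains no complex line, so $\tau$ is strictly psh near $S$.

At the other points of the compact set $\{\varphi=c\}$, the function $\varphi$ is strictly psh. Hence $\tau+\lambda\varphi$ is strictly psh near $\{\varphi=c\}$ for a large constant $\lambda$. The exhaustion $\tau-\log(c-\varphi)$ of $Y_c$ has Levi form at least
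$$L\tau+(c-\varphi)^{-1}L\varphi,$$
so it is strictly psh outside a compact subset of $Y_c$.

Let $r:Y_c\to R$ be given by (c). By the maximum principle, $\varphi$ is constant on the fibres of $r$. So $\varphi=p\circ r$, where $p$ is continuous on $R$ and psh off a finite set. Isolated points are removable for continuous subharmonic functions, so $p$ is subharmonic on every holomorphic disc in $R$.

Put $K_a=\{\varphi\le a\}$. From (d) and $r_*\mathcal O_{Y_c}=\mathcal O_R$ we obtain:

> $(\ast)$ If $c>a$ is good, then $K_a$ is $\mathcal O(Y_c)$-convex, and every function holomorphic near $K_a$ is a uniform limit on $K_a$ of functions in $\mathcal O(Y_c)$.

Apply the approximation in $(\ast)$ successively on $K_b,K_{b+1},K_{b+2},\dots$, with summable errors. It follows that every function holomorphic near $K_b$ is a uniform limit on $K_b$ of functions in $\mathcal O(Y)$.

Now let $K_a$ be nonempty and $y\notin K_a$. Put $b=\varphi(y)$ and choose a good $c>b$. By $(\ast)$, some $f\in\mathcal O(Y_c)$ has $|f(y)|>\max_{K_a}|f|$. Approximating $f$ on $K_b$, we may take $f\in\mathcal O(Y)$. So the compact sets $K_a$, which exhaust $Y$, are $\mathcal O(Y)$-convex. ∎

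## 5. Proof of Theorem A

By (a), after replacing $X$ by a finite covering and leaving $Y$ unchanged, we may assume that the deck group $D$ is torsion-free nilpotent. Take a central series $D=D_0\supset D_1\supset\dots\supset D_\ell=1$ with infinite cyclic factors.

If $\ell=0$, then $Y$ is compact and there is nothing to prove. If $\ell=1$, then $D\cong\mathbb Z$ and $Y$ has two ends, which is excluded. So assume $\ell\ge2$. Then $D/D_2$ is a central extension of $\mathbb Z$ by $\mathbb Z$, hence is $\mathbb Z^2$. We obtain a surjection $(\chi_1,\chi_2):D\to\mathbb Z^2$.

Choose a unitriangular integer embedding $\iota$ of $D$. Apply Lemmas 1 and 2 to the block diagonal embedding
$$
\gamma\longmapsto\begin{pmatrix}1&\chi_1(\gamma)\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&\chi_2(\gamma)\\0&1\end{pmatrix}\oplus\iota(\gamma),
$$
ordering the entries so that $u_1=F_{12}$ and $u_2=F_{34}$. These two functions are pluriharmonic, and $u_j(\gamma y)=u_j(y)+\chi_j(\gamma)$ for $j=1,2$. Therefore $\partial u_1$ and $\partial u_2$ are closed holomorphic $1$-forms, and $1,u_1,u_2$ are linearly independent over $\mathbb C$. In particular $\omega:=\partial u_1$ is not identically zero.

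### Case 1: $\omega\wedge\partial u_k\not\equiv0$ for some $k$

Take the least such $k$, and put $\sigma=\omega\wedge\partial u_k$. Since $\omega\wedge\partial u_a\equiv0$ for $a<k$, equation (1) gives
$$
\bar\partial\sigma=\omega\wedge\partial\bar\partial u_k=0 .
$$
So $\sigma$ is a nonzero holomorphic $2$-form, and its zero set $Z$ is a curve or is empty. Outside $Z$, the forms $\partial u_1$ and $\partial u_k$ are linearly independent, so $\varphi$ is strictly psh there by (2). By Lemma 3, $Y$ is holomorphically convex.

### Case 2: $\omega\wedge\partial u_k\equiv0$ for all $k$

*There is a nonconstant meromorphic function $h$ on $Y$ with $dh\wedge\omega=0$.* Write $\partial u_2=g\,\omega$ with $g$ meromorphic. Differentiating gives $dg\wedge\omega=0$. If $g$ is nonconstant, take $h=g$. If $g$ is a constant $c$, take $h=u_2-\bar c\,u_1$. This function is nonconstant, and
$$\bar\partial h=\overline{\partial u_2-c\,\partial u_1}=0,\qquad dh=(c-\bar c)\,\omega .$$

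*The map $F$ is locally constant on each level curve of $h$.* Where $\omega\ne0$ and $h$ is holomorphic, both $dh$ and $\partial u_k$ are multiples of $\omega$. By continuity, $dh\wedge\partial u_k=0$ off the poles of $h$.

Consider a smooth point of a reduced level curve $\{h=t\}$ that is not a point of indeterminacy. Near it, $h-t$ (or $1/h$, if $t=\infty$) is a power of a local coordinate $z$. Hence $dz\wedge\partial u_k=0$ where $z\neq0$, and by continuity also where $z=0$. As $u_k$ is real, $du_k$ restricts to zero on $\{z=0\}$. The points we omitted are isolated on the curve, so the claim follows by continuity.

*The function $h$ has no point of indeterminacy.* Suppose $h=f_1/f_2$ near $y$, where $f_1,f_2$ are coprime germs vanishing at $y$. For each $t\in\mathbb C$, choose a branch $C_t$ of $\{f_1=tf_2\}$ at $y$. By coprimality these branches are pairwise distinct.

Near $y$, write $u_1=\operatorname{Re}f$ with $f$ holomorphic. The germ $f$ is nonconstant, since $df=2\omega$. By the previous step $u_1$ is constant on each $C_t$, and hence so is $f$. Thus the curve germ $\{f=f(y)\}$ has infinitely many branches, which is impossible.

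We have obtained a nonconstant holomorphic map $h:Y\to\mathbb P^1$. Each connected component of a fibre of $h$ is closed and lies in a fibre of the proper map $F$, so it is compact. By (e), $Y$ is holomorphically convex. ∎
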